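\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ff}{\mathbf f}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
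\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\prim}{\mathrm{prim}}

\title{Derived Functors and the Rate of Convergence to Local Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $I$ be an ideal of a regular local ring $R$, and let $\tau(n)$ be the least $N\ge n$ such that every element of $\Ext^i(R/I^n,R)$ which vanishes in $H^i_I(R)$ already vanishes in $\Ext^i(R/I^N,R)$. We prove that $\tau$ grows linearly if $R$ contains a field, and at most exponentially if $R$ is unramified of mixed characteristic. Exponential growth does occur. For the cone over a smooth projective variety over a finite field of characteristic $p$, we find $\tau(n)=p^{\,n/\lambda+O(\log n)}$, where $\lambda$ is the least positive slope of Frobenius on a primitive crystalline cohomology group, provided that group is nonzero. An example shows that over ramified regular local rings there is no bound of any kind.
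\end{abstract}

\maketitle

\section*{Introduction}

In what follows $R$ denotes a commutative Noetherian ring, $I$ an ideal and $M$ an $R$-module. Local cohomology is the direct limit
\[
H^i_I(M)=\varinjlim_n \Ext^i_R(R/I^n,M).
\]
If $M$ is finitely generated, then for each $n\geq1$ there is a least $N\ge n$ with
\[
\ker\big(\Ext^i(R/I^n,M)\to H^i_I(M)\big)=\ker\big(\Ext^i(R/I^n,M)\to \Ext^i(R/I^N,M)\big).
\]
We call this number $\tau^i(n)$, and take $M=R$ unless another module is named. It tells how far one must go in the direct system to decide whether a class of level $n$ is zero.

Theodorescu \cite{Th} proved that the length of $\Ext^i(R/I^n,M)$ is eventually a polynomial in $n$ when $V(I)\cap\Supp M$ is a finite set of maximal ideals. His proof applies the Artin--Rees lemma to the Matlis dual, and it also gives $\tau^i(n)\le n+c$ for a constant $c$. Both conclusions fail without the support condition. In his example, a ruling of the quadric cone, the length is not a polynomial and $\tau^2(n)=2n-1$. The lengths have been studied a great deal since then, for instance in \cite{CHST} and \cite{DM}. Here we ask what replaces the Artin--Rees lemma.

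In the top degree the answer is well known. If $(R,\m)$ is regular local of dimension $d$ and $\dim R/I>0$, then by local duality $\tau^d(n)$ is the least $N\ge n$ with $I^N:\m^\infty\subseteq I^n$. Swanson's theorem on the linear equivalence of topologies \cite{Sw} says that this function is linearly bounded. For radical $I$, the theorems on symbolic powers in \cite{ELS}, \cite{HH}, \cite{MS} and \cite{Mu} give $\tau^d(n)\le dn$ in every characteristic. In lower degrees, Eisenbud, Musta\c{t}\u{a} and Stillman \cite{EMS} made the convergence effective for monomial ideals, and asked about other ideals. Bhatt, Blickle, Lyubeznik, Singh and Zhang \cite{B2} proved stabilization in each graded degree for cones over smooth varieties of characteristic zero. The Koszul version of $\tau^i$ is essentially the local cohomology bound of Aberbach and Polstra \cite{AP}.

In this paper we determine how fast $\tau^i$ can grow, for arbitrary $i$ and $I$, in each class of regular local rings (Theorem 5). The growth is \emph{linear} if $R$ contains a field. It is \emph{at most exponential} if $R$ is unramified of mixed characteristic. It can be \emph{arbitrarily fast} if $R$ is ramified. The first statement is the easiest of the three, and follows quickly from the flatness of Frobenius and the existence of Bernstein--Sato polynomials.

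The exponential bound is attained, and the exponent is an arithmetic invariant. If $I$ defines the cone over a smooth projective variety $Y$ over a finite field of characteristic $p$, in a polynomial ring over the Witt vectors, then
\[
\log_p\tau^i(n)=\frac n\lambda+O(\log n),
\]
where $\lambda$ is the least positive slope of Frobenius on the corresponding primitive crystalline cohomology group of $Y$, assumed nonzero (Theorem 6). Thus in mixed characteristic Swanson's theorem does not extend below the top degree. It fails for the ideal generated by $p$ and the maximal minors of a generic $2\times3$ matrix (Corollary 7). By contrast, it extends to all degrees above the cohomological dimension in every Noetherian ring of prime characteristic (Proposition 8).

Theorem 6 complements the results of Ogus \cite{Og} and of Hartshorne and Speiser \cite{HS}. They describe the local cohomology of a cone through de Rham cohomology in characteristic zero, and through the part of coherent cohomology on which Frobenius is bijective in characteristic $p$. Our proof borrows from both. It shows that the classes of positive slope disappear in the limit, at a speed which records their slope. There is an analogy with Dwork's work on logarithmic growth \cite{Dw}. The last section contains the example over a ramified ring.

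\section*{Preliminaries}

This section contains the estimates behind the upper bounds. We first replace $\Ext$ by Koszul cohomology, on which Frobenius and differential operators are easier to follow.

Let $I=(f_1,\dots,f_\mu)$ and $\ff^n=f_1^n,\dots,f_\mu^n$. The Koszul cohomology modules $H^i(\ff^n;M)$ form a direct system with limit $H^i_I(M)$. Define $\kappa^i(n)$ from the system $H^i(\ff^n;R)$ in the same way as $\tau^i(n)$. Both functions are nondecreasing. Neither changes under a faithfully flat extension of Noetherian rings.

\begin{lemma}
There is an integer $c$, depending only on $R$ and $\ff$, such that for all $M$, $i$ and $n$, the transition map from level $n$ to level $cn$ is zero on the kernel and on the cokernel of
\[
\Ext^i(R/I^n,M)\to H^i(\ff^n;M).
\]
Consequently $\tau^i(n)\le c\,\kappa^i(n)$ and $\kappa^i(n)\le\tau^i(cn)$.
\end{lemma}

\begin{proof}
Make $R$ a module over $S=R[T_1,\dots,T_\mu]$ by $T_a\mapsto f_a$. Take a resolution $F_\bullet$ of $R$ by finite free $S$-modules, with boundaries $B_j\subseteq F_j$. Put $\fa_n=(T_1^n,\dots,T_\mu^n)$. For $j\ge1$,
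\[
H_j(\ff^n;R)=\Tor_j^S(S/\fa_n,R)=(\fa_nF_{j-1}\cap B_{j-1})/\fa_nB_{j-1},
\]
compatibly with the transition maps. We have $\fa_1^{\mu n}\subseteq\fa_n\subseteq\fa_1^n$. So the Artin--Rees lemma gives $c_0\ge\mu$ such that $H_j(\ff^{c_0n};R)\to H_j(\ff^n;R)$ is zero for $1\le j\le\mu$ and all $n$. Also $I^{c_0n}\subseteq(\ff^n)$.

Let $Q_n$ be the cone of the map from the Koszul chain complex of $\ff^n$ to $R/I^n$. It has at most $\mu+1$ nonzero homology modules, and $Q_{c_0n}\to Q_n$ is zero on all of them. By the spectral sequence $\Ext^a(H_b(Q_n),M)\Rightarrow\Ext^{a+b}(Q_n,M)$, a composite of $\mu+1$ such maps induces zero on $\Ext^*(-,M)$. This proves the first assertion with $c=c_0^{\mu+1}$.

A class in $\Ext^i(R/I^n,R)$ which vanishes in the limit lies in the kernel above at level $\kappa^i(n)$, so it is zero at level $c\,\kappa^i(n)$. A class in $H^i(\ff^n;R)$ which vanishes in the limit comes from $\Ext$ at level $cn$, so it is zero at level $\tau^i(cn)$.
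\end{proof}

Suppose that $R$ is regular of characteristic $p$, and let $q=p^e$. Base change by the $e$-th power of Frobenius is flat, and carries the system $H^i(\ff^n;R)$ to the system $H^i(\ff^{qn};R)$. Hence $\kappa^i(q)\le q\kappa^i(1)$, and by monotonicity
\begin{equation}\label{charp}
\kappa^i(n)\le p\,\kappa^i(1)\,n .
\end{equation}
This observation is implicit in Lyubeznik's theory of $F$-modules \cite{Ly}.

For the rest of the section, $R=V[[x_1,\dots,x_m]]$. Here $V$ is either a field of characteristic zero or the ring $W(k)$ of Witt vectors of a perfect field of characteristic $p$. In the second case $v$ denotes the valuation with $v(p)=1$. We take all $f_a$ nonzero and write $f_\sigma=\prod_{a\in\sigma}f_a$. The Koszul cochain complex of $\ff^n$ is then the subcomplex
\[
K_n=\bigoplus_\sigma Rf_\sigma^{-n}\qquad\text{of the \v{C}ech complex}\qquad K_\infty=\bigoplus_\sigma R_{f_\sigma}.
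\]
Its differential is written $d$. Let $D$ be the ring of operators $\sum r_\alpha\partial^\alpha$ with $r_\alpha\in R$. Let $\cD\supseteq D$ be the ring of operators $\sum r_\alpha\partial^{[\alpha]}$, where $\partial^{[\alpha]}=\partial^\alpha/\alpha!$. A subscript $l$ denotes the operators of order at most $l$. These rings act on $K_\infty$ and commute with $d$. The Taylor expansion of $f_\sigma^{-n}$ shows that
\begin{equation}\label{pole}
\cD_lK_n\subseteq K_{n+l}.
\end{equation}

When $V=W(k)$, the ring $\cD/p\cD$ is the ring of differential operators of $\bar R=R/pR$. It is not Noetherian in general, and the next Lemma is a substitute for the Artin--Rees lemma over it.

\begin{lemma}
Let $V=W(k)$ and $\cM=H^i_I(\bar R)$, and let $M(n)\subseteq\cM$ be the image of $H^i(K_n/pK_n)$. For every $\cD$-submodule $\cN\subseteq\cM$, there are a finitely generated $R$-submodule $N\subseteq\cN$ and an integer $c$ such that
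\[
\cN\cap M(n)\subseteq\cD_{cn}N\qquad\text{for all }n\ge1 .
\]
\end{lemma}

\begin{proof}
We use three facts from \cite[\S5]{Ly} and \cite{ABL}. First, $\cM$ has finite length over $\cD$. Second, Frobenius base change $F^*$ is an autoequivalence of the category of $\cD/p\cD$-modules, and $\partial^{[p\alpha]}(1\otimes y)=1\otimes\partial^{[\alpha]}y$. Third, the natural isomorphism $F^*\cM\cong\cM$ is $\cD$-linear. This isomorphism identifies $F^*M(n)$ with $M(pn)$. By \eqref{pole} we also have $\cD_lM(n)\subseteq M(n+l)$.

Let $0=\cM_0\subseteq\cM_1\subseteq\cdots$ be the socle series of the $\cD$-module $\cM$. It is finite, and $F^*\cM_j=\cM_j$ because $F^*$ is an equivalence. We prove the Lemma for $\cN\subseteq\cM_j$ by induction on $j$, the case $j=0$ being trivial.

Put $\cG=\cM_j/\cM_{j-1}$, and let $G(n)\subseteq\cG$ be the image of $M(n)\cap\cM_j$. Flatness gives $F^*G(n)=G(pn)$. Choose $a$ with $\cD G(a)=\cG$, and then $b$ with $G(pa)\subseteq\cD_bG(a)$. Applying $F^*$ repeatedly, we get
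\[
G(p^{e+1}a)\subseteq\cD_{bp^e}G(p^ea)\qquad\text{for all }e\ge0.
\]
Hence $G(p^ea)\subseteq\cD_{bp^e}G(a)$, and $G(n)\subseteq\cD_{bpn}G(a)$ for all $n$.

As $\cG$ is semisimple, there is a $\cD$-linear projection $\pi$ of $\cG$ onto the image of $\cN$. Choose a finitely generated $R$-submodule $N'\subseteq\cN$ which maps onto $\pi G(a)$. If $z\in\cN\cap M(n)$, then its image in $\cG$ is fixed by $\pi$, so it lies in $\cD_{bpn}\pi G(a)$. Thus $z=z'+z''$ with $z'\in\cD_{bpn}N'$ and $z''\in\cN\cap\cM_{j-1}$. Both $z$ and $z'$ lie in $M(c'n)$ for a constant $c'$, and hence so does $z''$. Now apply the induction hypothesis to $\cN\cap\cM_{j-1}$.
\end{proof}

We turn to Bernstein--Sato polynomials. Let $V_\QQ$ be the fraction field of $V$ and $A=R\otimes_VV_\QQ$. The ring $A$ is regular and carries the derivations $\partial/\partial x_a$. All its maximal ideals have height $m$ and residue fields finite over $V_\QQ$. For such rings, Mebkhout and Narv\'aez-Macarro \cite[\S3]{MN} proved that every nonzero $g\in A$ satisfies an equation
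\[
P(s)g^{s+1}=b_g(s)g^s,\qquad P(s)\in (D\otimes_VV_\QQ)[s],\quad 0\ne b_g\in V_\QQ[s].
\]
We take $b_g$ monic of least degree. Let $b\in V[s]$ be the product of the $b_{f_\sigma}$, times a nonzero element of $V$ which clears all denominators. Then there is $\rho\geq1$ such that
\[
b(-j)f_\sigma^{-j}\in D_\rho f_\sigma^{-j+1}\qquad\text{for all }\sigma\text{ and }j.
\]
Fix $a\geq1$ with $b(-j)\ne0$ for all integers $j>a$, and put $B_n=\prod_{a<j\le n}b(-j)$. We obtain
\begin{equation}\label{bs}
B_nK_n\subseteq D_{\rho n}K_a .
\end{equation}
A root of $b$ which was a $p$-adic Liouville number could make $v(B_n)$ very large. The next Lemma excludes this.

\begin{lemma}
If $V=W(k)$, then $v(B_n)=O(n)$.
\end{lemma}

\begin{proof}
We first show that a root $\beta\in\ZZ_p$ of $b_g$ is algebraic over $\QQ$. Put
\[
\cL_j=(D\otimes_VV_\QQ)[s]\,g^{s+j}\subseteq A_g[s]g^s .
\]
The module $\cL_j/\cL_{j+1}$ is killed by $b_g(s+j)$, and $b_g$ is the minimal polynomial of $s$ on $\cL_0/\cL_1$. So the $(s-\beta)$-primary part of $\cL_0/\cL_1$ is nonzero. Choose a maximal ideal of $A$ in its support. The completion of $A$ there is $L[[z_1,\dots,z_m]]$, where $L$ is finite over $V_\QQ$ and each $z_l$ differs from $x_l$ by an element of $L$. Tensor the $\cL_j$ with this flat $A$-algebra, and localize at the prime $(s-\beta)$ of $L[s]$. Call the results $\cL'_j$. Then $\cL_0'\ne\cL_1'$, while $\cL'_j=\cL'_{j+1}$ for $|j|\gg0$.

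Suppose that $\beta$ is transcendental. Choose a derivation $\theta$ of $L$ with $\theta(\beta)=1$. Let it act on $L[[z]]$ coefficientwise, and put $\theta(s)=0$ and $\theta(g^s)=s\,\theta(g)g^{s-1}$. It commutes with the partial derivatives, so $\theta\cL'_j\subseteq\cL'_{j-1}$. Hence $\theta$ acts on $Q=\cL'_{-j}/\cL'_j$ for $j\gg0$. The annihilator of $Q$ in $L[s]_{(s-\beta)}$ is generated by $(s-\beta)^u$ for some $u\ge1$. But the commutator
\[
[\theta,(s-\beta)^u]=-u(s-\beta)^{u-1}
\]
also kills $Q$, a contradiction.

It now suffices to show that $\sum_{a<j\le n}v(j+\beta)$ is at most $O(n)$ for each root $\beta$ of $b$. If $\beta\notin\ZZ_p$, the terms are bounded, since $\ZZ_p$ is compact. If $\beta\in\ZZ_p$, let $\chi\in\ZZ[s]$ be an irreducible polynomial with $\chi(\beta)=0$. For $j>a$, the element $j+\beta$ divides the nonzero integer $\chi(-j)$ in $\ZZ_p$. So every term is $O(\log n)$. For each $l\ge1$, at most $n/p^l+1$ terms are at least $l$. Summing over $l$ gives the bound.
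\end{proof}

Proposition 4 shows that a multiple of a class which vanishes in the limit dies at a linear level, and that each division by $p$ multiplies the level by at most a constant. In part (b) we treat the image of $H_I^{i-1}(R)$ in $H_I^{i-1}(\bar R)$ as a $\cD$-module, an idea taken from \cite{B1}.

\begin{proposition}
There is an integer $c$ such that the following hold for all $n\ge1$ and all $z\in K_n^i\cap dK_\infty^{i-1}$.
\begin{enumerate}
\item[(a)] $B_nz\in dK_{cn}$.
\item[(b)] If $V=W(k)$ and $pz\in dK_n$, then $z\in dK_{cn}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Put $Z_l=D_lK_a^i\cap dK_\infty^{i-1}$. Then $\bigoplus Z_l/Z_{l-1}$ is a submodule of $\bigoplus D_lK^i_a/D_{l-1}K^i_a$, which is finitely generated over $\gr D$. The ring $\gr D$ is a polynomial ring in $m$ variables over $R$, so it is Noetherian. Hence there is $l_0$ with $Z_l\subseteq D_lZ_{l_0}$ for all $l$. Since $Z_{l_0}$ is finitely generated over $R$, it lies in $dK_{a'}$ for some $a'$. By \eqref{bs} and \eqref{pole},
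\[
B_nz\in Z_{\rho n}\subseteq D_{\rho n}\,dK_{a'}\subseteq dK_{a'+\rho n}.
\]

(b) Apply Lemma 2 to the image $\cN$ of $H^{i-1}_I(R)$ in $\cM=H^{i-1}_I(\bar R)$. The generators of the resulting module $N$ are classes of finitely many cocycles of $K_\infty$. So by \eqref{pole} there is $c_1\ge 1$ such that every element of $\cN\cap M(n)$ is the class of a cocycle of $K_{c_1n}$.

Write $pz=dy$ with $y\in K_n$, and $z=dw$ with $w\in K_\infty$. The class of $y$ modulo $p$ lies in $M(n)$. It also lies in $\cN$, because $y-pw$ is a cocycle. So there is a cocycle $y'\in K_{c_1n}$ such that $y-y'$ has class zero in $\cM$. By \eqref{charp}, applied to $\bar R$,
\[
y-y'=du+pw'\qquad\text{with }u,w'\in K_{c_2n}
\]
for a constant $c_2$. Then $pz=p\,dw'$, and $z=dw'$.
\end{proof}

\section*{The main result}

We now give the bounds for all regular local rings in Theorem 5, and then compute the exponent for cones in Theorem 6. Recall that a regular local ring $(R,\m)$ of mixed characteristic $(0,p)$ is unramified if $p\notin\m^2$, and ramified otherwise.

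\begin{theorem}
In (a) and (b), let $R$ be a regular local ring and $I$ any ideal.
\begin{enumerate}
\item[(a)] If $R$ contains a field, there is $h$ such that $\tau^i(n)\le hn$ for all $i$ and $n$.
\item[(b)] If $R$ is unramified of mixed characteristic, there is $h$ such that $\tau^i(n)\le h^n$ for all $i$ and $n$.
\item[(c)] For every prime $p$ and every function $g:\mathbb N\to\mathbb N$, there are a ramified regular local ring of mixed characteristic $(0,p)$, an ideal and an index $i$ such that $\tau^i(n)\ge g(n)$ for infinitely many $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (a) and (b), Lemma 1 shows that it is enough to bound $\kappa^i$. In characteristic $p$ this is \eqref{charp}. Otherwise, by Cohen's structure theorem and a faithfully flat extension, we may assume that $R=V[[x_1,\dots,x_m]]$ as above. Let $z\in K_n^i\cap dK_\infty^{i-1}$.

If $V$ is a field, then $B_n$ is a unit, and $z\in dK_{cn}$ by Proposition 4(a).

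If $V=W(k)$, then $p^uz\in dK_{cn}$, where $u=v(B_n)$. Apply Proposition 4(b) in turn to $p^{u-1}z,\dots,pz,z$. This gives $\kappa^i(n)\le c^{u+1}n$, and $u=O(n)$ by Lemma 3.

Part (c) is proved in the last section.
\end{proof}

Let $k$ be a field with $p^a$ elements and $W=W(k)$. Let $Y\subseteq\PP^r_k$ be a smooth, geometrically connected projective variety, with hyperplane class $\xi$. Put
\[
H^j_\prim(Y)=\big(H^j_\crys(Y/W)\,/\,\xi H^{j-2}_\crys(Y/W)\big)[1/p].
\]
The crystalline Frobenius $F$ acts on this space, and $F^a$ is linear. The \emph{slopes} are the numbers $v(\alpha)/a$, where $\alpha$ runs over the eigenvalues of $F^a$.

We need two consequences of the theorems of Deligne \cite{De} and Katz and Messing \cite{KM}. First, multiplication by $\xi$ is injective on $H^j_\crys(Y/W)[1/p]$ for $j<\dim Y$. Second, for $j\le \dim Y$ the characteristic polynomial of $F^a$ on $H^j_\prim(Y)$ has rational coefficients, and its complex roots have absolute value $p^{aj/2}$. The roots are therefore permuted by $\alpha\mapsto p^{aj}/\alpha$. So there is a positive slope whenever $1\le j\le\dim Y$ and $H^j_\prim(Y)\ne0$.

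\begin{theorem}
Let $S=W[x_0,\dots,x_r]$, $\m=(p,x_0,\dots,x_r)$ and $R=S_\m$. Let $I\subseteq S$ be the preimage of the homogeneous ideal of $Y$. Fix $j$ with $1\le j<\dim Y$, and put $i=r+1-j$. Then the modules $\Ext^i_R(R/I^nR,R)$ have finite length, and the following hold for the ideal $IR$.
\begin{enumerate}
\item[(a)] If $H^j_\prim(Y)\ne0$ and $\lambda$ is its least positive slope, then
\[
\log_p\tau^i(n)=\frac n\lambda+O(\log n).
\]
\item[(b)] If $H^j_\prim(Y)=0$, then $\tau^i(n)$ is bounded by a polynomial in $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
We compare the dual of the $n$-th $\Ext$ module with a fixed finitely generated $W$-module, reduced modulo $p^n$. The comparison is exact up to $O(\log n)$ applications of Frobenius.

\smallskip
\emph{Step 1: the dual system.} Let $P=\PP^r_W$, let $\cI\subseteq\cO_P$ be the ideal of $Y$, and let $Y_n$ be the subscheme defined by $\cI^n$. Since $\dim R=r+2$ and $j\geq1$, the Matlis dual of $\Ext^i(R/I^nR,R)$ is the graded $S$-module
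\[
M_n=H^{j+1}_\m(S/I^n)=\bigoplus_{m\in\ZZ}H^j(Y_n,\cO(m)).
\]
We claim that there is $c\ge1$ such that, for all $n$,
\begin{equation}\label{van}
H^b(Y_n,\cO(m))=0\quad\text{if }b<\dim Y\text{ and }m<-cn,\quad\text{or if }b>0\text{ and }m>cn.
\end{equation}
Let $\cJ$ be the ideal of $Y$ in $\PP^r_k$. For the schemes defined by $\cJ^n$, the first vanishing is the main theorem of \cite{B3}, which holds over any field. The second follows from the linear bound for the regularity of powers \cite{CHT}. After enlarging $c$, both hold for the sheaves $\cJ^l/\cJ^{l+1}$ with $l<n$. Now $\cI^l/\cI^{l+1}=\Sym^l(\cI/\cI^2)$, and $\cI/\cI^2$ is an extension of $\cJ/\cJ^2$ by $\cO_Y$. So $\cO_{Y_n}$ has a finite filtration whose quotients are sheaves $\cJ^l/\cJ^{l+1}$ with $l<n$. This proves \eqref{van}.

In particular $M_n$ has finite length. By duality, $\tau^i(n)$ is the least $N\ge n$ at which the decreasing sequence $\im(M_N\to M_n)$ reaches its stable value.

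Let $\phi$ be the endomorphism of $S$ which is the Frobenius on $W$ and raises each variable to the $p$-th power. It is finite and flat. If $I=(f_1,\dots,f_\mu)$ and $q=p^e$, then $\phi^e(I)S=(p,f_1^q,\dots,f_\mu^q)$, because $p\in I$. Therefore
\[
I^{\mu qn}\subseteq\phi^e(I^n)S\subseteq I^n .
\]
Thus $\phi$ acts on $M_n$, multiplying degrees by $p$. By flatness, $H^{j+1}_\m(S/\phi^e(I^n)S)$ is the base change of $M_n$ along $\phi^e$. Its map to $M_n$ sends $s\otimes y$ to $s\phi^e(y)$. Hence
\begin{equation}\label{span}
\im(M_{\mu p^en}\to M_n)\subseteq S\cdot\phi^e(M_n).
\end{equation}

\smallskip
\emph{Step 2: the crystalline model.} Let $W_n=W/p^nW$. Let $\cE_n$ be the divided power envelope of $\cI$ in $\cO_P/p^n\cO_P$, compatible with the divided powers on $(p)$. We recall the following from \cite[\S7]{BO}. The de Rham complex $\cE_n\otimes\Omega^\bullet_{P/W}$ computes $R\Gamma_\crys(Y/W_n)$, and $\phi$ induces the crystalline Frobenius. The derived inverse limit $R\Gamma_\crys(Y/W)$ is a perfect complex, whose derived reduction modulo $p^n$ is $R\Gamma_\crys(Y/W_n)$.

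Push the de Rham complex of $\mathbb A^{r+1}_W\setminus0$ forward to $P$, and let $\Lambda^\bullet$ be its part of degree zero. Thus $\Lambda^0=\cO_P$, and $\Lambda^l$ is the direct sum of the sheaves $\cO_P(-l)\,dx_{u_1}\wedge\dots\wedge dx_{u_l}$. Where $x_u\ne0$ we have
\[
\Lambda^l=\Omega^l_{P/W}\oplus\big(\Omega^{l-1}_{P/W}\wedge d\log x_u\big).
\]
This gives a locally split exact sequence of differential graded $\Omega^\bullet_{P/W}$-modules
\[
0\to\Omega^\bullet_{P/W}\to\Lambda^\bullet\to\Omega^\bullet_{P/W}[-1]\to0 .
\]
Its connecting map is, up to sign, the product with the class of the cocycle $d\log(x_u/x_{u'})$, which is $\xi$.

Put $C_n=R\Gamma(\cE_n\otimes\Lambda^\bullet)$, $C=R\varprojlim C_n$ and $H=H^j(C)$. The exact sequence shows that $C$ is perfect over $W$ and that $C\otimes^L_WW_n=C_n$. The map $\phi$ acts on all of these, and we write $F$ for its action on $H$. We have an exact sequence
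\[
H^{j-2}_\crys\xrightarrow{\ \xi\ }H^j_\crys\to H\to H^{j-1}_\crys\xrightarrow{\ \xi\ }H^{j+1}_\crys .
\]
The second map commutes with Frobenius, and the last is injective after inverting $p$. So
\begin{equation}\label{prim}
H[1/p]=H^j_\prim(Y),\quad\text{compatibly with }F .
\end{equation}
Choose $t$ such that $p^t$ kills the torsion of $H^{j+1}(C)$. By the universal coefficient sequence, $H/p^nH$ is a submodule of $H^j(C_n)$, and
\begin{equation}\label{uc}
\im\big(H^j(C_{n+t})\to H^j(C_n)\big)=H/p^nH .
\end{equation}

\smallskip
\emph{Step 3: the comparison.} The sheaves $\cE_n$ and $\cO_{Y_n}$ live on the topological space of $Y$, on which $\phi$ is the identity. For a section $f$ of $\cI$ we have $\phi(f)\equiv f^p$ modulo $p$, and $f^p=p!\,\gamma_p(f)$ in $\cE_n$. So $\phi(\cI)\cE_n\subseteq p\cE_n$, and $\phi$ induces a ring map
\[
u_n:\cO_{Y_n}\to\cE_n .
\]
If $p^e\ge n$, then $\phi^e(\cI)\cO_{Y_n}\subseteq p\cO_{Y_n}$. This ideal carries the divided powers $\gamma_l(py)=(p^l/l!)y^l$. So $\phi^e$ induces a divided power map
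\[
w_{n,e}:\cE_n\to\cO_{Y_n}.
\]
These maps are compatible with reduction in $n$. By the uniqueness in the universal property of $\cE_n$,
\[
w_{n,e}u_n=\phi^{e+1},\qquad u_nw_{n,e}=\phi^{e+1},\qquad w_{n,e+1}=w_{n,e}\phi=\phi w_{n,e}.
\]

Let $e_0$ be least with $p^{e_0-1}>cn$, and let $l\ge1$. On each summand of $\cE_n\otimes\Lambda^l$, the map $\phi^{e_0}$ applies $\phi^{e_0}$ to the coefficient and then multiplies by a fixed form. On coefficients it factors as
\[
\cE_n(-l)\to\cO_{Y_n}(-lp^{e_0-1})\to\cE_n(-lp^{e_0}).
\]
By \eqref{van}, it therefore kills $H^b(\cE_n\otimes\Lambda^l)$ for $b<\dim Y$.

Put $\epsilon=\epsilon(n)=(r+1)e_0+1$, so that $\epsilon(n)=O(\log n)$. Filtering by $l$, we see that $\phi^{\epsilon-1}$ kills the hypercohomology of $\cE_n\otimes\Lambda^{\ge1}$ in degrees at most $\dim Y$. Since $j+1\le\dim Y$, it kills both the kernel and the cokernel of $H^j(C_n)\to H^j(\cE_n)$.

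For $p^e\ge n$, let $\iota_{n,e}$ be the composite
\[
H^j(C_n)\to H^j(\cE_n)\xrightarrow{\,w_{n,e}\,}H^j(\cO_{Y_n})=(M_n)_0 .
\]
We use the same name for the induced map on $H$. We claim that
\begin{gather}
\iota_{n,e}(z)=0\quad\text{implies}\quad\phi^{e+\epsilon}(z)=0,\label{inj}\\
\phi^e(M_n)\subseteq\iota_{n,e-\epsilon}\big(H^j(C_n)\big)\quad\text{for }e\ge2\epsilon.\label{surj}
\end{gather}
For \eqref{inj}, apply $u_n$ to see that $\phi^{e+1}(z)$ vanishes in $H^j(\cE_n)$. For \eqref{surj}, note first that $\phi^e$ kills the parts of $M_n$ of nonzero degree, by \eqref{van}. If $y$ has degree zero, then $\phi^{\epsilon-1}u_n(y)$ is the image of some $z\in H^j(C_n)$, and $\iota_{n,e-\epsilon}(z)=\phi^e(y)$.

\smallskip
\emph{Step 4: the two bounds.} As $H$ is finitely generated over $\ZZ_p$, it has a Fitting decomposition $H=H_0\oplus H_+$ into $W$-submodules, with $F$ bijective on $H_0$ and topologically nilpotent on $H_+$. Let $\nu(n)$ be the least $e\ge0$ with $F^eH_+\subseteq p^nH$.

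The finite $W$-module $U_n=\iota_{n,e}(H_0)$ does not depend on $e$. The map $\phi$ is surjective on it, hence bijective. The maps $U_N\to U_n$ are surjective, so $SU_n\subseteq\im(M_N\to M_n)$ for every $N\ge n$.

Now take $\epsilon=\epsilon(n+t)$, $e=\nu(n)+2\epsilon$ and $N=\mu p^e(n+t)$. Apply \eqref{span} and \eqref{surj} at level $n+t$, and then \eqref{uc}. This gives
\[
\im(M_N\to M_n)\subseteq S\,\iota_{n,e-\epsilon}(H)=S\,\iota_{n,\epsilon}(F^{\nu(n)}H)=SU_n .
\]
Thus the stable image is $SU_n$, and $\log_p\tau^i(n)\le\nu(n)+O(\log n)$.

For the opposite inequality, let $e$ be least with $p^e\ge\tau^i(n)$, and let $z\in H_+$. The class $\iota_{n,e}(z)$ is the image of $\iota_{p^e,e}(z)\in M_{p^e}$. So it lies in the degree zero part of the stable image, which is $U_n$. It is killed by a power of $\phi$, and hence is zero. By \eqref{inj}, $F^{e+\epsilon(n)}z\in p^nH$. Therefore $\nu(n)\le e+\epsilon(n)$, and we have proved that
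\[
\log_p\tau^i(n)=\nu(n)+O(\log n).
\]

It remains to compute $\nu(n)$. A fixed power of $F$ kills the torsion of $H_+$. So dividing by this torsion changes $\nu(n)$ by a bounded amount. If $H_+$ is torsion, then $\nu$ is bounded, and by \eqref{prim} this proves (b). In case (a), the largest absolute value of an eigenvalue of $F^a$ on $H_+[1/p]$ is $p^{-a\lambda}$. Binomial coefficients are $p$-adic integers, so the Jordan form shows that $F^e$ has operator norm $p^{-\lambda e+O(1)}$ with respect to any lattice. Hence $\nu(n)=n/\lambda+O(1)$.
\end{proof}

Two classical varieties show that the bound in Theorem 5(b) is attained for every $p$.

\begin{corollary}
Let $R$ be the localization of $\ZZ_p[x_0,\dots,x_5]$ at $(p,x_0,\dots,x_5)$.
\begin{enumerate}
\item[(a)] Let $I=(p,\Delta_1,\Delta_2,\Delta_3)$, where the $\Delta_l$ are the $2\times2$ minors of a $2\times3$ matrix of the variables. Then $H^l_I(R)=0$ for $l\ge4$. The least $N$ for which
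\[
\Ext^4(R/I^n,R)\to\Ext^4(R/I^N,R)
\]
is zero has the form $N=p^{\,n+O(\log n)}$.
\item[(b)] Let $E$ be a plane elliptic curve over $\FF_p$, and let $I$ be the ideal attached to the Segre embedding of $E\times\PP^1$. Then $\tau^5(n)=p^{\,n+O(\log n)}$ if $E$ is ordinary, and $\tau^5(n)=p^{\,2n+O(\log n)}$ if $E$ is supersingular.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Put $J=(\Delta_1,\Delta_2,\Delta_3)$. The ring $R/I$ is Cohen--Macaulay of codimension two in $R/pR$, so $H^3_J(R/pR)=0$ by the vanishing theorem of Peskine and Szpiro \cite{PS}. Hence $H^3_J(R)$ is $p$-divisible, and $H^4_I(R)=H^1_{(p)}(H^3_J(R))=0$. The higher modules vanish because $I$ has four generators. Here $Y=\PP^1\times\PP^2$, and $H^2_\prim(Y)$ is one-dimensional of slope $1$. Apply Theorem 6 with $j=2$.

(b) Take $j=1$. The slopes of $H^1_\crys(E)$ are $0,1$ in the ordinary case and $\frac12,\frac12$ in the supersingular case.
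\end{proof}

\begin{remark}
By Lemma 1, part (a) contains an elementary statement. For each $n$ we have
\[
(p\Delta_1\Delta_2\Delta_3)^{N-n}\in(p^N,\Delta_1^N,\Delta_2^N,\Delta_3^N)
\]
for all large $N$, but only when $N$ is exponentially large in $n$.
\end{remark}

The behavior in Corollary 7(a) is impossible in prime characteristic, even over singular rings.

\begin{proposition}
Let $R$ be any Noetherian ring of prime characteristic $p$, $I$ an ideal and $i\ge1$.
\begin{enumerate}
\item[(a)] If $H^l_I(R)=0$ for all $l\ge i$, there is $h$ such that $\Ext^i(R/I^n,M)\to\Ext^i(R/I^{hn},M)$ is zero for all $n$ and all modules $M$.
\item[(b)] The set $\bigcup_{l\ge i}\Supp H^l_I(R)$ is closed.
\end{enumerate}
\end{proposition}

\begin{proof}
By dimension shifting, the hypothesis of (a) is equivalent to the vanishing of the functor $H^i_I$. Write $K_\bullet(\ff^n)$ for the Koszul chain complex. Let $\pi:K_i(\ff)\to Q$ be the cokernel of the differential $K_{i+1}(\ff)\to K_i(\ff)$. Then $\pi$ is a cocycle, and defines a class $\eta\in H^i_I(Q)$.

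Suppose that $\eta=0$. Then for some $b$ the composite of $\pi$ with the transition map $\psi:K_i(\ff^b)\to K_i(\ff)$ is a coboundary. Since the Koszul modules are free, this gives an identity of matrices $\psi=Ad+dB$. Raise all entries to the power $q=p^e$. We obtain an identity of the same form for the transition map $K_i(\ff^{bq})\to K_i(\ff^q)$. So $H^i(\ff^q;M)\to H^i(\ff^{bq};M)$ is zero for all $q$ and all $M$. With Lemma 1, this proves (a).

It also shows that $H^i_I$ vanishes if and only if $\eta=0$. The construction commutes with localization, so the set in (b) is the support of $R\eta$.
\end{proof}

When $i$ is the number of generators of $I$, part (b) appears in \cite{Ka}. The support of a single local cohomology module need not be closed \cite{BM}.

\section*{An Example}

We now prove Theorem 5(c). We first construct a module in characteristic $p$ with arbitrarily slow convergence, then a hypersurface, and finally a ramified regular local ring. The first two stages also show that Theorem 5(a) extends neither to arbitrary finitely generated modules nor to singular rings. Multiples of a point on an elliptic curve were used in a related way by Cutkosky and Srinivas \cite{CS}. The last stage follows an idea of Ma \cite{Ma}, with monomial ideals of the kind studied in \cite{SW}.

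We may assume that $g$ is nondecreasing. Choose $\alpha\in\ZZ_p\setminus\mathbb N$ with
\[
v(n-\alpha)\ge g(n^2)\qquad\text{for infinitely many }n\in\mathbb N.
\]
A sum $\sum_lp^{e_l}$ with rapidly increasing exponents has this property.

Let $T=\FF_p[[t]]$, and let $E$ be the base change to $T$ of an elliptic curve over $\FF_p$, with origin $o$. The points of $E(T)$ which reduce to the origin are the points of the formal group with parameter in $tT$. They form a $\ZZ_p$-module. For such a point $Q$, let $\ell(Q)$ be the $t$-adic order of its parameter. Multiplication by $p$ is given by a nonzero power series over $\FF_p$ of order at least $p$. So if we fix such a point $P\ne o$, then
\[
v(\gamma)\le\ell(\gamma P)<\infty\qquad\text{for }0\ne\gamma\in\ZZ_p .
\]
Put $L_Q=\cO_E(Q-o)$, so that $L_Q\otimes L_{Q'}\cong L_{Q+Q'}$. The sheaf $\cO_E(Q)$ has no $H^1$. Its $H^0$ is generated by the canonical section, whose restriction to $o$ has order $\ell(Q)$. Hence $H^1(L_Q)\cong T/(t^{\ell(Q)})$ for $Q\neq o$.

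The line bundles $\mathcal A=\cO_E(2o)$ and $\mathcal B=\mathcal A\otimes L_P$ have degree two. They are generated by pairs of sections $x,y$ and $u,w$ respectively. Put
\[
\cF_{a,b}=L_{-\alpha P}\otimes\mathcal A^a\otimes\mathcal B^b,\qquad M=\bigoplus_{a\ge0,\ b\ge1}H^0(\cF_{a,b}).
\]
Note that $H^1(\cF_{a,b})=0$ for $a+b>0$. The Koszul sequences of the two pairs then show that $M$ is generated over the polynomial ring $A=T[x,y,u,w]$ by its parts with $a+b\le2$.

For $N\ge n$, the Koszul sequence of $x^N,y^N$,
\[
0\to\cF_{-n,n}\to\cF_{N-n,n}^{\oplus2}\to\cF_{2N-n,n}\to0,
\]
identifies the part of $M/(x^N,y^N)M$ of bidegree $(2N-n,n)$ with
\[
H^1(\cF_{-n,n})=H^1(L_{(n-\alpha)P})=T/(t^{\ell_n}),\qquad \ell_n=\ell((n-\alpha)P).
\]
These identifications are compatible with the transition maps. So for $N\ge n$ the direct system $H^3(t^N,x^N,y^N;M)$ has the direct summand $T/(t^{\ell_n},t^N)$, on which each transition map is multiplication by $t$. The class of $1$ at level $n$ vanishes for the first time at level $n+\ell_n$.

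Next we pass to a hypersurface. Take a homogeneous presentation of $M$, with generators $e_b$ and relations $\sum_b\rho_{ab}e_b$ for $1\le a\le s$. Since $M$ is a nonzero torsion $A$-module, some $\rho_{ab}$ is nonzero. Put
\[
f=\sum_{a,b}\rho_{ab}Y_aZ_b,\qquad B=A[Y,Z]/(f),\qquad \mathbf g=t,x,y,Y_1,\dots,Y_s .
\]
Let $N\ge2$ and $\omega=(Y_1\cdots Y_s)^{N-1}$. Modulo the $Y_a^N$, the only monomial in $Y$ of degree $s(N-1)$ is $\omega$. Those of degree one less are the $\omega/Y_a$, and $f\omega/Y_a\equiv\omega\sum_b\rho_{ab}Z_b$. So the part of $H^{s+3}(\mathbf g^N;B)=B/(\mathbf g^N)$ of degree $s(N-1)$ in $Y$ and degree $1$ in $Z$ is $M/(t^N,x^N,y^N)M$. This is again compatible with the transition maps.

We can give the $Y_a$ and $Z_b$ positive degrees so that $f$ is homogeneous. Then $B$ is positively graded over the local ring $T$. Localization at its homogeneous maximal ideal $\n$ is injective on graded modules. Hence for every $n\ge2$, the system $H^{s+3}(\mathbf g^N;B_\n)$ has a class of level $n$ which first vanishes at level $n+\ell_n$.

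Lift $f$ to an element $\tilde f$ of $\ZZ_p[[t]][x,y,u,w,Y,Z]$ which is bilinear in $Y$ and $Z$. Localize this ring at the ideal generated by $p$, $t$ and the variables, and let $(R_0,\m_0)$ be the quotient by $p-\tilde f$. Then $R_0$ is regular, $0\ne p\in\m_0^2$, and $R_0/pR_0=B_\n$.

It remains to recover $R_0/pR_0$ from the Koszul cohomology of a regular ring. Let $\Delta$ be a finite simplicial complex whose only nonzero reduced integral cohomology group is $\ZZ/p$. For instance, triangulate a disc attached to a circle by a map of degree $p$. Take a variable $X_F$ for each facet $F$, and for each vertex $a$ put $m_a=\prod_{F\not\ni a}X_F$. For a set $\sigma$ of vertices, the module $\ZZ[X]m_\sigma^{-N}$ is nonzero in multidegree $(-1,\dots,-1)$ exactly when every $X_F$ divides $m_\sigma$, that is, when $\sigma\notin\Delta$. So in this multidegree the Koszul cochain complex of $\mathbf m^N$ is a complex $G$ independent of $N$, and the transition maps are the identity. Up to a shift, $G$ is the cochain complex of the full simplex relative to $\Delta$. It is therefore homotopy equivalent to a shift of $\ZZ\xrightarrow{p}\ZZ$.

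In the same multidegree, the Koszul complex of $\mathbf g^N,\mathbf m^N$ over $R_0[X]$ is the tensor product of $G$ with the Koszul complex of $\mathbf g^N$ over $R_0$. So for a suitable $i$, the system $H^{s+3}(\mathbf g^N;R_0/pR_0)$ is a direct summand of the system $H^i(\mathbf g^N,\mathbf m^N;R_0[X])$.

Let $R$ be the localization of $R_0[X]$ at $(\m_0,X)$, and let $I=(\mathbf g,\mathbf m)R$. Then $R$ is a ramified regular local ring. This localization is also injective on graded modules, so
\[
\kappa^i(n)\ge\ell_n\ge v(n-\alpha)\qquad\text{for }n\ge2 .
\]
By Lemma 1, $\tau^i(n^2)\ge\kappa^i(n)$ for large $n$. Thus $\tau^i(n^2)\ge g(n^2)$ for infinitely many $n$, which proves Theorem 5(c).

Two questions remain open. We do not know whether Proposition 8 holds for singular rings containing $\QQ$. Nor do we know whether $\frac1n\log_p\tau^i(n)$ tends to a rational limit for every ideal of an unramified regular local ring, as it does for the ideals of Theorem 6.

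\begin{thebibliography}{CHST}

\bibitem[AP]{AP} I. Aberbach and T. Polstra, \emph{Local cohomology bounds and the weak implies strong conjecture in dimension four}, J. Algebra 605 (2022).

\bibitem[ABL]{ABL} J. \`Alvarez Montaner, M. Blickle and G. Lyubeznik, \emph{Generators of $D$-modules in positive characteristic}, Math. Res. Lett. 12 (2005).

\bibitem[BO]{BO} P. Berthelot and A. Ogus, \emph{Notes on crystalline cohomology}, Princeton University Press, 1978.

\bibitem[B1]{B1} B. Bhatt, M. Blickle, G. Lyubeznik, A. K. Singh and W. Zhang, \emph{Local cohomology modules of a smooth $\ZZ$-algebra have finitely many associated primes}, Invent. Math. 197 (2014).

\bibitem[B2]{B2} \bysame, \emph{Stabilization of the cohomology of thickenings}, Amer. J. Math. 141 (2019).

\bibitem[B3]{B3} \bysame, \emph{An asymptotic vanishing theorem for the cohomology of thickenings}, Math. Ann. 380 (2021).

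\bibitem[BM]{BM} B. Bhatt and L. Ma, \emph{Local cohomology modules with nonclosed support}, arXiv:2607.28096.

\bibitem[CHST]{CHST} S. D. Cutkosky, H. T. H\`a, H. Srinivasan and E. Theodorescu, \emph{Asymptotic behavior of the length of local cohomology}, Canad. J. Math. 57 (2005).

\bibitem[CHT]{CHT} S. D. Cutkosky, J. Herzog and N. V. Trung, \emph{Asymptotic behaviour of the Castelnuovo--Mumford regularity}, Compositio Math. 118 (1999).

\bibitem[CS]{CS} S. D. Cutkosky and V. Srinivas, \emph{On a problem of Zariski on dimensions of linear systems}, Ann. of Math. 137 (1993).

\bibitem[DM]{DM} H. Dao and J. Monta\~no, \emph{Length of local cohomology of powers of ideals}, Trans. Amer. Math. Soc. 371 (2019).

\bibitem[De]{De} P. Deligne, \emph{La conjecture de Weil I, II}, Publ. Math. IH\'ES 43 (1974) and 52 (1980).

\bibitem[Dw]{Dw} B. Dwork, \emph{On $p$-adic differential equations II}, Ann. of Math. 98 (1973).

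\bibitem[ELS]{ELS} L. Ein, R. Lazarsfeld and K. E. Smith, \emph{Uniform bounds and symbolic powers on smooth varieties}, Invent. Math. 144 (2001).

\bibitem[EMS]{EMS} D. Eisenbud, M. Musta\c{t}\u{a} and M. Stillman, \emph{Cohomology on toric varieties and local cohomology with monomial supports}, J. Symbolic Comput. 29 (2000).

\bibitem[HS]{HS} R. Hartshorne and R. Speiser, \emph{Local cohomological dimension in characteristic $p$}, Ann. of Math. 105 (1977).

\bibitem[HH]{HH} M. Hochster and C. Huneke, \emph{Comparison of symbolic and ordinary powers of ideals}, Invent. Math. 147 (2002).

\bibitem[KM]{KM} N. M. Katz and W. Messing, \emph{Some consequences of the Riemann hypothesis for varieties over finite fields}, Invent. Math. 23 (1974).

\bibitem[Ka]{Ka} M. Katzman, \emph{The support of top graded local cohomology modules}, in: Commutative algebra, Lect. Notes Pure Appl. Math. 244, Chapman \& Hall/CRC, 2006.

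\bibitem[Ly]{Ly} G. Lyubeznik, \emph{$F$-modules: applications to local cohomology and $D$-modules in characteristic $p>0$}, J. Reine Angew. Math. 491 (1997).

\bibitem[Ma]{Ma} L. Ma, \emph{Infinitely many associated primes of local cohomology modules of ramified regular local rings}, arXiv:2604.10964.

\bibitem[MS]{MS} L. Ma and K. Schwede, \emph{Perfectoid multiplier/test ideals in regular rings and bounds on symbolic powers}, Invent. Math. 214 (2018).

\bibitem[MN]{MN} Z. Mebkhout and L. Narv\'aez-Macarro, \emph{La th\'eorie du polyn\^ome de Bernstein--Sato pour les alg\`ebres de Tate et de Dwork--Monsky--Washnitzer}, Ann. Sci. \'Ecole Norm. Sup. 24 (1991).

\bibitem[Mu]{Mu} T. Murayama, \emph{Uniform bounds on symbolic powers in regular rings}, arXiv:2111.06049.

\bibitem[Og]{Og} A. Ogus, \emph{Local cohomological dimension of algebraic varieties}, Ann. of Math. 98 (1973).

\bibitem[PS]{PS} C. Peskine and L. Szpiro, \emph{Dimension projective finie et cohomologie locale}, Publ. Math. IH\'ES 42 (1973).

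\bibitem[SW]{SW} A. K. Singh and U. Walther, \emph{Bockstein homomorphisms in local cohomology}, J. Reine Angew. Math. 655 (2011).

\bibitem[Sw]{Sw} I. Swanson, \emph{Linear equivalence of ideal topologies}, Math. Z. 234 (2000).

\bibitem[Th]{Th} E. Theodorescu, \emph{Derived functors and Hilbert polynomials}, Math. Proc. Cambridge Philos. Soc. 132 (2002); arXiv:math/0410303.

\end{thebibliography}

\end{document}
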